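\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\D}{\mathrm d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\we}{\wedge}
\newcommand{\We}{{\textstyle\bigwedge}}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\pa}{\partial}
\newcommand{\Li}{\mathcal L}

\begin{document}

\begin{center}
{\Large\bf A short proof of the classification of\\[2pt]
multiplicative Nambu-Poisson structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the Grabowski--Marmo classification
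of multiplicative Nambu-Poisson structures of order $>2$ on Lie groups, and of
its form for semisimple groups. In particular, a connected simple Lie group
carries no non-zero structure of this kind. The difficult part of the original
argument is replaced by one bilinear identity, which comes from polarizing the
integrability condition for the two-sided translates of the tensor.
\end{abstract}

\section{Introduction}

Nambu \cite{Na} proposed a mechanics in which a Jacobian determinant takes the
place of the Poisson bracket. Takhtajan \cite{Ta} gave axioms for such
brackets, the essential one being the identity that defines Filippov's $n$-Lie
algebras \cite{Fi}. In tensor language, an $n$-vector field $\Lambda$ is a
\emph{Nambu-Poisson tensor} if it is preserved by all its Hamiltonian vector
fields $\Lambda_{f_1,\dots,f_{n-1}}=i_{\D f_{n-1}}\cdots i_{\D f_1}\Lambda$:
\begin{equation}\label{FI}
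\Li_{\Lambda_{f_1,\dots,f_{n-1}}}\Lambda=0 .
\end{equation}
On a Lie group $G$ one may also ask that $\Lambda$ be \emph{multiplicative}:
\begin{equation}\label{mult}
\Lambda(gg')=(L_g)_*\Lambda(g')+(R_{g'})_*\Lambda(g).
\end{equation}
For $n=2$ this gives the Poisson-Lie groups. The case $n>2$ was studied
independently by Vaisman \cite{Va} and by Grabowski and Marmo \cite{GM}.

The main result of \cite{GM} says that a non-zero multiplicative
Nambu-Poisson tensor of order $n>2$ is of one of three types, (A), (B) or (C),
attached to an ideal of dimension $n$, $n+1$ or $n-1$ in the Lie algebra $\g$.
On semisimple groups this leads to an explicit list, and on simple groups the
list is empty. (These are Theorem~7 and Corollary~1 in the arXiv version, whose
numbering we use.) Later papers, such as \cite{Va,CT}, take these results from
\cite{GM}, and we know of no other proof.

The difficulty lies in type (B), where $\Lambda$ is given by a 1-form $\alpha$
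satisfying the non-linear equation $\alpha\we\D\alpha=0$ along the cosets of a
normal subgroup. In \cite[Theorems 8 and 9]{GM} this equation is turned into a
system and examined in several subcases, with the help of analyticity, generic
points, and a second application of the `lemma on three planes'.

We avoid this analysis by translating $\Lambda$ from the left and from the
right independently. Such a translation adds a right-invariant and a
left-invariant tensor to $\Lambda$. The integrability condition is quadratic,
so its mixed term must vanish by itself. In the unimodular case this says
\begin{equation}\label{intro}
u\we\pa v=v\we\pa u\qquad(u,v\in V),
\end{equation}
where $V$ is the span of the values of $\alpha$ and $\pa$ is the dual of the
Lie bracket. Three lines of linear algebra then give $\pa V=0$ as soon as
$\dim V\ge4$. For a connected simple group only type (B) could occur, with
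$V=\g^*$ of dimension $n+1\ge4$, and so $\g$ would be commutative.

The way we find the ideal is that of \cite{GM}. That paper also uses one-sided
translates of $\alpha$, and in one subcase it reaches the consequence
$u\we v\we\pa u=0$ of (\ref{intro}). The effect of translations on a
multiplicative tensor is familiar from affine Poisson structures \cite{DS,We}.
Polarizing $\alpha\we\D\alpha$ and using divisibility of forms are usual
devices for linear families of integrable forms; see for instance \cite{PP}.
What we add is the identity (\ref{intro}), valid with a modular correction on
every Lie group, together with its consequences and a shorter treatment of
type (C).

Section 2 contains two known lemmas. They are quoted from the literature in
\cite{GM}, and we prove them so that nothing is hidden. In Section 3 we prove
the classification and the bilinear identity, and we apply them to semisimple
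and to commutative groups.

\section{Decomposable tensors}

All objects are smooth, and $n>2$. For an $n$-vector $w$ and covectors $\xi_i$
put $w_{\xi_1\dots\xi_k}=i_{\xi_k}\cdots i_{\xi_1}w$. The \emph{support} $D_w$
is the span of the vectors $w_{\xi_1\dots\xi_{n-1}}$. A non-zero $w$ is
decomposable exactly when $\dim D_w=n$, and then $D_w=\{Y:Y\we w=0\}$. We count
$0$ as decomposable. The first lemma is due to several authors
\cite{AG,Ga,MVV}; our proof is a variant of the one in \cite{MV}.

\begin{Lem}\label{L1}
An $n$-vector field $\Lambda$ is Nambu-Poisson if and only if its values are
decomposable and the distribution $D_\Lambda$ is involutive on the open set
where $\Lambda\ne0$.
\end{Lem}

\begin{proof}
Assume (\ref{FI}). Replacing $f_1$ by $f_1^2/2$ multiplies the Hamiltonian
field by $f_1$, and $\Li_{fZ}\Lambda=f\Li_Z\Lambda-Z\we i_{\D f}\Lambda$. So
every value $w$ of $\Lambda$ satisfies
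\begin{equation}\label{alg}
w_{\xi_1\dots\xi_{n-1}}\we w_{\xi_1}=0\qquad\text{for all covectors }\xi_i.
\end{equation}
Let $w\neq0$ and fix covectors with $w_{\xi_1\dots\xi_n}=1$. Let $e_j$ be the
contraction of $w$ with all of them but $\xi_j$, with the sign chosen so that
$\xi_i(e_j)=\delta_{ij}$. By (\ref{alg}), $w_{\xi_i}$ is divisible by every
$e_j$ with $j\ne i$. Hence $r=w-e_1\we\dots\we e_n$ has $r_{\xi_i}=0$ for all
$i$. Now replace $\xi_1$ in (\ref{alg}) by $\xi_1+\eta$, where $\eta$
annihilates the $e_j$. The first factor remains $\pm e_n$, because it involves
$\xi_2$ and $r_{\xi_2}=0$. Thus $e_n\we r_\eta=0$, and contraction with $\xi_n$
gives $r_\eta=0$. So $r=0$. The Hamiltonian fields span $D_\Lambda$ and preserve
it, so it is involutive.

Conversely, on each leaf of $D_\Lambda$ the tensor $\Lambda$ is dual to a
volume form $\Omega$. A Hamiltonian field $Z$ is tangent to the leaf, and
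$i_Z\Omega=\pm\D f_1\we\dots\we\D f_{n-1}$ is closed. So $Z$ preserves $\Omega$,
and hence $\Lambda$. At a zero of $\Lambda$ the field $Z$ vanishes too, and so
does $\Li_Z\Lambda$.
\end{proof}

The second lemma is the classical `lemma on three planes' (cf.\
\cite{DZ,MVV}).

\begin{Lem}\label{L2}
Suppose that a family of non-zero decomposable $n$-vectors has decomposable
differences. Then the intersection of their supports has dimension $\ge n-1$,
or the sum of their supports has dimension $\le n+1$.
\end{Lem}

\begin{proof}
If $\dim(D_w\cap D_{w'})\le n-2$, contraction in an adapted basis shows that
$D_{w-w'}=D_w+D_{w'}$, so $w-w'$ is not decomposable. Hence distinct supports
meet in dimension $n-1$. We may assume that there are two distinct supports
$A,B$. Put $I=A\cap B$ and $J=A+B$. A support not containing $I$ meets $A$ and
$B$ in two different hyperplanes of itself, so it lies in $J$. Suppose there
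were supports $C\not\supset I$ and $C'\not\subset J$. Then $C\subset J$ and
$C'\cap J=I$, so $C\cap C'\subset C\cap I$ would have dimension $<n-1$. Thus
all supports contain $I$, or all lie in $J$.
\end{proof}

\section{Multiplicative tensors and their translates}

Let $G$ be a Lie group, not necessarily connected, with Lie algebra $\g$. We
write $w^l$ and $w^r$ for the left- and right-invariant extensions of a tensor
$w$ at $e$. In the right trivialization
$\tL(g)=(R_{g^{-1}})_*\Lambda(g)\in\We^n\g$, condition (\ref{mult}) reads
\begin{equation}\label{coc}
\tL(gg')=\tL(g)+\Ad_g\tL(g').
\end{equation}
In particular $\tL(e)=0$.

Given an $\Ad_G$-invariant ideal $\h\subset\g$, let $H$ be the corresponding
connected normal subgroup, which need not be closed. Let $\lambda$ generate the
top exterior power of $\h$. Define the \emph{modular function} $\mu$ by
$\Ad_g\lambda=\mu(g)\lambda$, and put $\chi=\D_e\mu|_\h\in\h^*$. The cosets of
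$H$ foliate $G$, and $\D_H$ denotes the exterior derivative along them. A map
$\ta:G\to\h^*$ defines a 1-form $\alpha$ along the cosets by
$\alpha(Y^r)=\langle\ta,Y\rangle$ for $Y\in\h$. Finally,
$\Ad_g^*u=u\circ\Ad_{g^{-1}}$.

\begin{Theo}[{\cite[Theorem 7]{GM}}]\label{T1}
A non-zero $n$-vector field $\Lambda$ on $G$, $n>2$, is a multiplicative
Nambu-Poisson tensor if and only if one of the following holds for some
$\Ad_G$-invariant ideal $\h$.
\begin{itemize}
\item[\rm(A)] $\dim\h=n$ and $\tL=\varphi\lambda$, where $\varphi:G\to\R$
satisfies
\[\varphi(gg')=\varphi(g)+\mu(g)\varphi(g').\]
\item[\rm(B)] $\dim\h=n+1$ and $\tL=i_{\ta}\lambda$, where $\ta:G\to\h^*$
satisfies
\[\ta(gg')=\ta(g)+\mu(g)\Ad^*_g\ta(g'),\qquad \alpha\we\D_H\alpha=0.\]
\item[\rm(C)] $\dim\h=n-1$ and $\tL=X\we\lambda$, where $X:G\to\g/\h$
satisfies
\[X(gg')=X(g)+\mu(g)\Ad_gX(g'),\]
and both $X$ and $\mu$ descend to $G/H$.
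\end{itemize}
In {\rm(B)} one may require in addition that $V=\operatorname{span}\ta(G)$ have
dimension $\ge3$.
\end{Theo}

The last requirement is slightly stronger than the condition $\dim V\ge2$ of
\cite{GM}.

\begin{proof}
Let $\Lambda\neq0$ be multiplicative and Nambu-Poisson. Since
$\tL(b)-\tL(a)=\Ad_a\tL(a^{-1}b)$, the values of $\tL$ have decomposable
differences, and their span $W$ is $\Ad_G$-invariant. Let $\h_-$ be the
intersection, and $\h_+$ the sum, of the supports of the non-zero values. Both
are $\Ad_G$-invariant, hence ideals, because $\h_-=\{Y:Y\we W=0\}$ and
$\h_+=\sum_{w\in W}D_w$.

If $\dim\h_-=n$, then $\tL=\varphi\lambda$ with $\h=\h_-$. If $\dim\h_-=n-1$,
then $\tL=X\we\lambda$ with $\h=\h_-$, and the values of $X$ are not all
proportional. Otherwise Lemma~\ref{L2} gives $\dim\h_+=n+1$, and
$\tL=i_{\ta}\lambda$ with $\h=\h_+$. In this last case $\h_-$ is the
annihilator of $V$ in $\h$, since the support of $i_u\lambda$ is $\ker u$ for
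$u\ne0$. So $\dim V\ge3$.

Any tensor of one of these three shapes is decomposable, and the functional
equation stated for $\varphi$, $\ta$ or $X$ is just (\ref{coc}). By
Lemma~\ref{L1}, both implications now reduce to deciding when $D_\Lambda$ is
involutive. In (A) it always is, being tangent to the cosets of $H$ and of the
same dimension. In (B) it is the kernel of $\alpha$ along the cosets, and
$\alpha\we\D_H\alpha=0$ is the Frobenius condition.

In (C), let $X_j$ be the components of $X$ in a basis $E_j$ of a complement of
$\h$. Then $D_\Lambda$ is spanned by $\sum X_jE_j^r$ and the fields $Y^r$,
$Y\in\h$. As $\h$ is an ideal, involutivity means $X\we Y^r(X)=0$ for all
$Y\in\h$. The group $H$ acts trivially on $\g/\h$, so
\begin{equation}\label{XH}
X(hg)=X(h)+\mu(h)X(g)\qquad(h\in H).
\end{equation}
Differentiating, we get $Y^r(X)=\D_eX(Y)+\chi(Y)X$, and the condition becomes
\[X(g)\we\D_eX(Y)=0\qquad(g\in G,\ Y\in\h).\]
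This holds if $X$ descends to $G/H$. Conversely, if it holds and the values of
$X$ are not all proportional, then $\D_eX|_\h=0$. Hence
$Y^l(X)(g)=\mu(g)\Ad_g\D_eX(Y)=0$ for $Y\in\h$, so $X$ is constant on the
cosets. Then (\ref{XH}) gives $\mu|_H=1$.
\end{proof}

We turn to type (B). Define $\pa:\h^*\to\We^2\h^*$ by $\pa u(Y,Z)=u([Y,Z])$, so
that the Maurer-Cartan equations read $\D_Hu^r=(\pa u)^r$ and
$\D_Hu^l=-(\pa u)^l$. Put
\[\pa_\chi u=\pa u-\tfrac12\,\chi\we u .\]

\begin{Theo}\label{T2}
For a multiplicative Nambu-Poisson tensor of type {\rm(B)},
\begin{equation}\label{key}
u\we\pa_\chi v=v\we\pa_\chi u\qquad\text{for all }u,v\in V.
\end{equation}
Consequently $\dim V\le3$, or $\pa_\chi$ vanishes on $V$.
\end{Theo}

\begin{proof}
Pull $\Lambda$ back by the diffeomorphism $x\mapsto a^{-1}xb$. By (\ref{coc}),
the result has the right trivialization
\[\Ad_a\tL(a^{-1}xb)=\tL(x)+\Ad_x\tL(b)-\tL(a).\]
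So $\Lambda+\tL(b)^l-\tL(a)^r$ is Nambu-Poisson for all $a,b\in G$. Since
$\lambda^l=\mu\lambda^r$, this tensor equals $i_\beta\lambda^r$, where
\begin{equation}\label{beta}
\beta=\alpha+\mu\,v^l-u^r,\qquad u=\ta(a),\quad v=\ta(b).
\end{equation}
Hence $\beta\we\D_H\beta=0$. With $\omega=(\D_H\alpha)(e)$, this equation reads
at $e$
\[(v-u)\we(\omega+\chi\we v-\pa v-\pa u)=0.\]
Subtract its two special cases $a=e$ and $b=e$, that is, $u=0$ and $v=0$. Only
the mixed terms remain:
\[u\we\pa v-v\we\pa u-u\we\chi\we v=0.\]
This is (\ref{key}). It is bilinear, so it extends from $\ta(G)$ to $V$.

Let $\dim V\ge4$. A non-zero $k$-form cannot be divisible by more than $k$
independent covectors. By (\ref{key}), $v\we u\we\pa_\chi u=0$ for all $v\in V$,
so $u\we\pa_\chi u=0$ on $V$. Thus $v\we\pa_\chi u$ is skew-symmetric in $u,v$.
It is also symmetric, hence zero, and therefore $\pa_\chi u=0$.
\end{proof}

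\begin{Cor}[{\cite[Corollary 1]{GM}}]\label{C1}
The non-zero multiplicative Nambu-Poisson tensors of order $n>2$ on a connected
semisimple Lie group $G$ are exactly the non-zero tensors
\[\Lambda=(\rho^l-\rho^r)\we\kappa^r,\]
where $\g=\fk\oplus\fk'$ is a sum of ideals, $\kappa$ generates the top
exterior power of $\fk$, and either
\begin{itemize}
\item[\rm(1)] $\dim\fk=n-2$ and $\rho\in\We^2\fs$ for a $3$-dimensional simple
ideal $\fs\subset\fk'$, in which case $\rho^l-\rho^r$ is a multiplicative
Poisson tensor, or
\item[\rm(2)] $\dim\fk=n-1$ and $\rho\in\fk'$.
\end{itemize}
In particular, there are no such tensors on a connected simple Lie group.
\end{Cor}

\begin{proof}
Here all modular functions equal $1$, and $\chi=0$. By Whitehead's lemma, the
first cohomology of $\g$ with coefficients in a finite-dimensional module
vanishes. So $\D_e\tL(Y)=\ad_Yw$ for some $w\in W=\operatorname{span}\tL(G)$.
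A cocycle on a connected group is determined by its derivative at $e$, and
therefore $\Lambda=w^l-w^r$.

In type (A), $w$ is invariant and $\Lambda=0$. In type (C), $w=\rho\we\lambda$
with $\rho$ in the ideal complementary to $\h$, which is (2). In type (B),
$\pa$ is injective because $[\h,\h]=\h$, so Theorem~\ref{T2} gives $\dim V=3$.
The annihilator $\fk$ of $V$ is then an ideal of codimension $3$ in $\h$. Thus
$\h=\fs\oplus\fk$ with $\fs$ simple of dimension $3$, and
$w\in i_V\lambda=\We^2\fs\we\kappa$. This is (1).

Conversely, $\kappa^r=\kappa^l$, so the tensors listed have the form $w^l-w^r$
and are multiplicative. Put $\pi=\rho^l-\rho^r$. In (1) the Schouten bracket
$[\pi,\pi]=[\rho,\rho]^l-[\rho,\rho]^r$ vanishes, since $\We^3\fs$ is a trivial
module. So $\pi$ is a Poisson tensor of rank $\le2$. In both cases $\pi$ is
decomposable, has an involutive distribution, and commutes with the fields
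$Y^r$, $Y\in\fk$. Lemma~\ref{L1} shows that $\pi\we\kappa^r$ is Nambu-Poisson.

Finally, $n>2$ forces $\fk\ne0$, and $\Lambda\ne0$ forces $\fk'\ne0$. So $\g$
is not simple.
\end{proof}

The classification and its semisimple form are now proved. Let us record what
else the argument gives in type (B). The annihilator of $V$ is an ideal, so
$\pa V\subset\We^2V$. Theorem~\ref{T2} therefore shows that $\pa u$ has rank
$\le2$ for all $u\in V$, and that $\pa u=\alpha_0\we u$ with an
$\Ad_G^*$-invariant $\alpha_0$ unless $\dim V\le3$. These are the rank bound
and the alternative of \cite[Theorem 9]{GM}, and we find moreover that
$\alpha_0=\chi/2$ works.

Next, for any cocycle $\ta$, the pull-back of $\alpha$ under right translation
by $b$ is the form (\ref{beta}) with $u=0$. So $\D_H\alpha$ has the right
trivialization $\omega+\chi\we v-\pa v$ at $b$, where $v=\ta(b)$. The equation
$\alpha\we\D_H\alpha=0$ is thus equivalent to the algebraic condition
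\begin{equation}\label{algB}
v\we(\omega-\pa v)=0\qquad\text{for all }v\in\ta(G).
\end{equation}
If $\dim V\ge4$, then (\ref{algB}) and Theorem~\ref{T2} give $\omega=0$ and
$\D_H\alpha=\frac12\chi^r\we\alpha$. In that case integrability amounts to the
linear equation $\D_H(|\mu|^{-1/2}\alpha)=0$.

For vector groups we recover the normal forms of \cite{DZ} and
\cite[Corollary 2]{GM}.

\begin{Cor}
In suitable linear coordinates, a linear Nambu-Poisson tensor of order $n>2$
on $\R^m$ is one of
\[\varphi\,\pa_1\we\dots\we\pa_n,\qquad
i_{\D f}(\pa_1\we\dots\we\pa_{n+1}),\qquad
\pa_1\we\dots\we\pa_{n-1}\we\sum_{i,j\ge n}a_{ij}x_j\pa_i,\]
where $\varphi$ is a linear form, $f$ is a quadratic form, and $a_{ij}\in\R$.
\end{Cor}

\begin{proof}
On $\R^m$ the multiplicative tensors are the linear ones. Types (A) and (C)
give the first and third forms. In type (B) we have $\pa=0$ and $\dim V\ge3$,
so (\ref{algB}) gives $\omega=0$. The linear form $\alpha$ is then
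$\D_H$-closed, so $\alpha=\D_Hf$ with $f$ quadratic.
\end{proof}

\medskip\noindent
{\bf Example.} Connectedness, which is tacit in \cite[Corollary 1]{GM}, cannot
be dropped from Corollary~\ref{C1}. Let $G=SU(3)\rtimes\mathbb Z_2$, where
$\mathbb Z_2$ acts by complex conjugation, and let
$0\ne\lambda\in\We^8\mathfrak{su}(3)$. Conjugation has a $5$-dimensional
$(-1)$-eigenspace in $\mathfrak{su}(3)$, so $\mu=-1$ off the identity
component. Hence $\lambda^l-\lambda^r$ is a non-zero multiplicative
Nambu-Poisson tensor of type (A), although the Lie algebra is simple.

\end{document}
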